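\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\Bd}{\mathscr B}
\newcommand{\Ap}{\mathscr A}
\newcommand{\He}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

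\begin{document}

\title[The Bernstein decomposition of $L^p(G)$]
{Euler--Poincar\'e formulae and the \\ Bernstein decomposition of $L^p(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezrukavnikov--Kazhdan--Varshavsky and Moy--Savin present Bernstein projectors of a reductive group $G$ over a non-archimedean local field as Euler--Poincar\'e sums, which act on smooth vectors. In characteristic zero we prove that these sums, grouped by chambers, converge unconditionally on $L^p(G)$ for all $p$ in an interval around $2$ that depends only on $G$. Hence every Bernstein projector is bounded on $L^p(G)$, and the building carries a Littlewood--Paley square function. We deduce that every discrete series is complemented in $L^p(G)$ for $p$ near $2$. For general linear groups we show that the Lie algebra analogue fails for all $p\neq2$, that the bounds cannot be uniform in the depth, and that the interval must shrink as the rank grows.
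\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a non-archimedean local field of characteristic zero, let $G$ be the group of $k$-points of a connected reductive $k$-group, and put $\He=C_c^\infty(G)$. Bernstein \cite{BD} split the category of smooth complex representations of $G$ into components, one for each inertial class $\fs$ of cuspidal data. Projection onto a component is convolution with a distribution $P_\fs$, the Bernstein projector. It lies in the Bernstein center $\mathfrak Z(G)$, the algebra of invariant distributions $z$ with $z\star\He\subset\He$. Moy and Prasad \cite{MP} attach a depth to each component. Finitely many components have depth at most $r$, and we write $P_{\le r}$ for the sum of their projectors.

Building on Meyer--Solleveld \cite{MSo}, Bezrukavnikov--Kazhdan--Varshavsky \cite{BKV} proved that
\begin{equation}\label{ep}
P_{\le r}\ =\ \sum_F(-1)^{\dim F}\,e_F .
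\end{equation}
Here $F$ runs over the facets of a subdivision of the Bruhat--Tits building, and $e_F$ is the Haar probability measure of the Moy--Prasad group $G_{F,r^+}$. Barbasch--Ciubotaru--Moy \cite{BCM} in depth zero, and Moy--Savin \cite{MSa} in positive depth, cut \eqref{ep} into finer projectors $P^{\mathcal C}=\sum(-1)^{\dim F}e^{\mathcal C}_F$, where $e_F^{\mathcal C}=P^{\mathcal C}\star e_F$. Recently J.-K.~Yu and J.~Yu \cite{YY} constructed types, and a resolution on the building, for every single component.

All of this concerns smooth vectors, on which the partial sums of \eqref{ep} stabilize. Our subject is what the projectors and their sums do to arbitrary functions. The letter $p$ will always denote a Lebesgue exponent. On $L^2(G)$ a Bernstein projector is an orthogonal projection. Is it bounded on $L^p(G)$ for any other $p$? In other words, does $L^p(G)$ have a Bernstein decomposition?

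We know of no earlier result on this question for a group of positive semisimple rank, even $\mathrm{SL}_2$. The multiplier theorems for real groups in \cite{CS,RW} fix a $K$-type, and with that restriction our question is trivial. The abelian model suggests a negative answer. The Lie algebra analogue of $P_{\le r}$ in \cite{BKV} is the Fourier multiplier by the characteristic function of a neighborhood of the nilpotent cone. Over the real numbers, curved multipliers of this kind are unbounded for every $p\ne2$, by Fefferman \cite{Fe} and Kenig--Tomas \cite{KT}. We check in Section \ref{s-gl} that the same happens for $\mathfrak{gl}_n(k)$.

On the group the answer is positive. Fix a chamber at infinity. Each facet $F$ is a face of exactly one chamber $D(F)$ pointing towards it, and we put
\begin{equation}\label{block}
\eps_D\ :=\ \sum_{D(F)=D}(-1)^{\dim F}\,e_F .
\end{equation}
Our main theorem (Theorem \ref{main}) gives a number $p_G>2$, depending only on $G$, with the following property. Let $p_G'\le p\le p_G$, where $p'$ is the dual exponent. Then for every $z\in\mathfrak Z(G)$ and every $r$, convolution with $z\star P_{\le r}$ is bounded on $L^p(G)$, and
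\begin{equation}\label{series}
z\star P_{\le r}\star f\ =\ \sum_D z\star\eps_D\star f\qquad(f\in L^p(G)),
\end{equation}
where the series converges unconditionally in $L^p(G)$. This covers every $P_\fs$. For $z=P^{\mathcal C}$ the series is the Euler--Poincar\'e sum of \cite{BCM,MSa}. Moreover
\begin{equation}\label{square}
\|P_{\le r}\star f\|_p\ \asymp\ \Big\|\Big(\sum_D|\eps_D\star f|^2\Big)^{1/2}\Big\|_p .
\end{equation}
The finer decomposition of Harish-Chandra also survives. The projection onto any component of the Plancherel formula, for instance onto one discrete series of a semisimple group, is bounded on $L^p(G)$ for $p$ near $2$ (Theorem \ref{tempered}).

The shape of these statements cannot be improved in general. For $\GL_n$ and $p\neq2$, the norm of $P_{\le r}$ tends to infinity with $r$ (Theorem \ref{fefferman}). For $\PGL_n$, every supercuspidal projector is unbounded when $p>2+\frac{6(n+1)}{n(2n-1)}$ (Theorem \ref{shrink}), so $p_G$ must tend to $2$. We do not determine the best value of $p_G$, and we do not treat fields of positive characteristic.

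The idea of the proof is as follows. Let $B$ be the minimal parabolic subgroup fixing the chamber at infinity. The series \eqref{series} can be written as a wavelet expansion for the action of $B\times\bar B$ on the big cell of $G$. If the wavelets had compact support in the big cell, martingale theory would bound it. They do not, and the pieces near the boundary of the cell have bounds on $L^4$ that grow exponentially. We show that their bounds on $L^2$ decay exponentially, and interpolate, in the manner of \cite{DR}.

Section \ref{s-prelim} fixes notation and recalls two martingale inequalities. In Section \ref{s-ep} we show that the $\eps_D$ have mean zero along the unipotent radicals of all proper standard parabolic subgroups. Section \ref{s-N} proves two estimates on the unipotent radical of $B$, and Section \ref{s-key} uses them to bound the wavelet expansions. Section \ref{s-main} contains the main theorem, Section \ref{s-temp} the application to the Plancherel formula, and Section \ref{s-gl} the negative results.

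\section{The big cell}\label{s-prelim}

\subsection{Notation and preliminaries}
Let $\fO$, $\varpi$ and $q$ be the ring of integers of $k$, a uniformizer, and the size of the residue field. For a compact group $X$, let $e_X$ be its Haar probability measure; integrals over subgroups of $M^c$ below use this measure. We write $\lambda$ for left translation on functions on $G$, so that $\lambda(h)f=h\star f$.

Fix a maximal split torus $A$, with centralizer $M$, and opposite minimal parabolic subgroups $B=MN$ and $\bar B=M\bar N$. Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots of $A$ in $\fn=\operatorname{Lie}N$. If $\ell=0$ the building is a point and our theorems are trivial, so assume $\ell\ge1$. Let $U_i\subset N$ be the unipotent radical whose roots are those involving $\alpha_i$. Choose an integer $d>0$ and cocharacters $\omega_i$ of $A$ with $\langle\alpha_j,\omega_i\rangle=d\,\delta_{ij}$. Put
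$$
a^{\bt}:=\prod_i\omega_i(\varpi)^{-t_i},\qquad |\bt|:=\sum_i|t_i|\qquad(\bt\in\bZ^\ell),\qquad a:=a^{(1,\dots,1)} .
$$

Let $\Bd$ be the reduced building and $\Ap$ the apartment of $A$, so that $\Bd=N\Ap$. Let $K$ be the maximal compact subgroup fixing a special vertex $o\in\Ap$. Put
$$
M^c:=M\cap K,\qquad N_j:=a^j(N\cap K)a^{-j},\qquad \bar N_j:=a^{-j}(\bar N\cap K)a^j\qquad(j\in\bZ).
$$
The groups $N_j$ and $\bar N_j$ increase with $j$ and are normalized by $M^c$. Fix a norm on $\fn$. For $n\in N$, let $n_{(i)}$ be the component of $\log n$ in the root space $\fg_{\alpha_i}$. The map $n\mapsto n_{(i)}$ is a homomorphism. Put
\begin{equation}\label{bracket}
[n]:=1+\max_i|n_{(i)}| .
\end{equation}
Let $\delta(m)=|\det\Ad(m)|_{\fn}|$, extended to $\bar B$ trivially on $\bar N$.

\emph{The letters $c$ and $\eta$ denote positive constants that depend only on $G$.} From one occurrence to the next, $c$ may increase and $\eta$ may decrease. Constants implied by $\ll$ and $\asymp$ may also depend on data declared fixed.

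Fix a closed embedding of $G$ in a special linear group, and let $G[R]$ be the set of elements whose entries have absolute value at most $e^R$. Morphisms of affine varieties have polynomial growth, and $\Ad(a)$ expands $\fn$. This gives the following facts for $j,R\ge1$. We have $N_j\subset G[cj]$ and
$$
\bar B\cap G[R]\ \subset\ (M\cap G[cR])\,\bar N_{\lceil cR\rceil}.
$$
The intersections of $G[R]$ with $M$, $N$, $\bar N$ and $\bar B$ have Haar measure at most $e^{cR}$, and $\delta^{\pm1}\le e^{cR}$ on $\bar B\cap G[R]$. Finally there is an integer $L\geq1$ such that
\begin{equation}\label{core}
uN_{-Lj}u^{-1}\subset N_{-j}\qquad(u\in N_j,\ j\ge1).
\end{equation}

\subsection{Two actions}
Almost every element of $G$ is uniquely a product $ny$ with $n\in N$ and $y\in\bar B$. The Haar measure of $G$ is $dn\,\delta(y)^{-1}dy$. Here $dy=dm\,d\bar n$, for $y=m\bar n$, is a left Haar measure on $\bar B$, and $\delta(y)^{-1}dy$ is a right Haar measure. The group $H:=N\times\bar B$, with left Haar measure $ds=dn\,dy$, acts isometrically on each $L^p(G)$ by
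\begin{equation}\label{Haction}
\big((n,y)f\big)(g):=f(n^{-1}gy).
\end{equation}
For $x\in N$ or $x\in\bar B$ we also define
\begin{equation}\label{iota}
(\iota(x)f)(ny):=f(nxy).
\end{equation}
Then $\lambda(b)\iota(x)\lambda(b)^{-1}=\iota(bxb^{-1})$ for $b\in A$. The restriction of $\iota$ to $N$ is a unitary representation on $L^2(G)$ that commutes with $H$. For a compact subgroup $X$ of $N$ or of $\bar N$, the average $E_X:=\iota(e_X)$ is a conditional expectation.

\subsection{Martingale inequalities}
Let $X_i(t)$ be the intersection of $N_t$ with the root group of $\alpha_i$, whose Lie algebra is $\fg_{\alpha_i}+\fg_{2\alpha_i}$. Put
\begin{equation}\label{Q}
\Delta_i(t):=E_{X_i(t)}-E_{X_i(t+1)},\qquad Q_\bt:=\Delta_\ell(t_\ell)\cdots\Delta_1(t_1).
\end{equation}
The factors of $Q_\bt$ need not commute. The operator $Q_\bu$ commutes with $H$, and $\lambda(a^\bt)Q_\bu=Q_{\bu+\bt}\lambda(a^\bt)$. For a family $(f_\nu)$ of functions, write $\|(f_\nu)\|_p$ for the $L^p$ norm of $(\sum|f_\nu|^2)^{1/2}$.

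\begin{lemma}\label{mart}
\begin{itemize}
\item[(i)] We have $\sum_\bt Q_\bt^*Q_\bt=1$ strongly on $L^2(G)$. For fixed $1<p<\infty$ we have $\|(Q_\bt f)\|_p\ll\|f\|_p$.
\item[(ii)] If the groups $X_\nu$ are all $A$-conjugate to $N_0$, or all $A$-conjugate to $\bar N_0$, then $\|(E_{X_\nu}f_\nu)\|_4\ll\|(f_\nu)\|_4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For each $i$, the $\Delta_i(t)$ are mutually orthogonal projections with sum $1$. Summing over $t_\ell$, then $t_{\ell-1}$, and so on, gives the identity. By Burkholder's theorem \cite{Bu}, the operators $\sum_t\pm\Delta_i(t)$ are uniformly bounded on $L^p$. Compose $\ell$ of them, with independent signs, and apply Khintchine's inequality in $\ell$ parameters.

(ii) The group $X_\nu$ is the product, in a fixed order, of its intersections with the root groups of the reduced roots. So $E_{X_\nu}$ is a product of averages over these intersections. For a given root the intersections are totally ordered by inclusion. It therefore suffices to treat a totally ordered family of conditional expectations $E_\nu$. For $g\ge0$,
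$$
\int g\sum|E_\nu f_\nu|^2\ \le\ \int g\sum E_\nu|f_\nu|^2\ \le\ \int\big(\sup_\nu E_\nu g\big)\sum|f_\nu|^2 ,
$$
and Doob's maximal inequality on $L^2$ finishes the proof.
\end{proof}

\section{Euler--Poincar\'e sums based at infinity}\label{s-ep}

\subsection{The subdivided building}
Fix a rational number $r\ge0$ and a denominator of $r$. Facets and chambers are the open polysimplices of the corresponding subdivision of $\Bd$ \cite[\S2]{BKV}. We write $F\le F'$ if $F\subset\overline{F'}$. For every affine root $\psi$, the sign of $\psi-r$ is constant on each facet of $\Ap$. For $F\subset\Ap$, the group $G_{F,r^+}$ is generated by a fixed subgroup of $M^c$ and by the affine root groups $U_\psi$ with $\psi>r$ on $F$. It is normal in the parahoric subgroup of $F$ \cite[\S3]{BKV}. Hence, if $F$ and $F'$ are faces of one chamber and $F\vee F'$ is the smallest face above both,
\begin{equation}\label{join}
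e_F\star e_{F'}=e_{F\vee F'} .
\end{equation}

The precise form of \eqref{ep} is \cite[Theorem 1.6]{BKV}: for $f\in\He$, and for all sufficiently large finite convex subcomplexes $\Sigma$,
\begin{equation}\label{bkv}
P_{\le r}\star f=\sum_{F\subset\Sigma}(-1)^{\dim F}e_F\star f .
\end{equation}
Also $P_{\le r}\star e_F=e_F$ for every $F$.

\subsection{Grouping by chambers}
We use the grouping by outward faces of \cite{BCM} and \cite[\S6]{MSa}, with the base chamber moved to infinity. A regular dominant direction in $\Ap$ defines a point at infinity fixed by $B$. The ray to it from a point of a facet $F$ first enters a chamber $D(F)\ge F$. The map $F\mapsto D(F)$ is $B$-equivariant, and so is the family $\eps_D$ defined by \eqref{block}.

The second assertion of the next lemma plays the role of the key proposition of \cite[\S5]{MSa}.

\begin{lemma}\label{cancel}
Up to sign, $\eps_D$ is a self-adjoint idempotent supported in $G_{D,r^+}$. For each $i$ there is a compact subgroup $X\subset U_i$ with $e_X\star\eps_D=0$.
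\end{lemma}

\begin{proof}
We may assume $D\subset\Ap$. Let $\psi_\nu>0$ be the inequalities given by the walls of $D$, with gradients that are roots. A face $F$ of $D$ has $D(F)=D$ exactly when every $\psi_\nu$ vanishing on $F$ has positive gradient. In each simplex factor of $D$ the gradients satisfy a linear relation with positive coefficients, so they are not all positive. Hence the $\psi_\nu$ with positive gradient cut out a nonempty face $E$, and $D(F)=D$ if and only if $E\le F\le D$. By \eqref{join},
$$
\eps_D=(-1)^{\dim E}\prod_{F}\,(e_E-e_F),
$$
where $F$ runs over the facets with $E<F\le D$ and $\dim F=\dim E+1$. This proves the first assertion. It also shows that $e_F\star\eps_D=0$ whenever $E<F\le D$.

Move from a point of $E$ in the direction $\omega_i$, and let $F$ be the first facet entered. Then $E\le F\le D$. If $F=E$, all positive gradients would vanish on $\omega_i$. Every $\psi_\nu$ would then be nondecreasing in the direction $-\omega_i$, which is impossible as $D$ is bounded. So $F\ne E$. An affine root that exceeds $r$ on $F$ but not on $E$ increases along $\omega_i$, so its group lies in $U_i$. Thus $G_{F,r^+}=XG_{E,r^+}$ with $X=G_{F,r^+}\cap U_i$, and
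$$
e_X\star\eps_D=e_X\star e_E\star\eps_D=e_F\star\eps_D=0.\qedhere
$$
\end{proof}

\begin{lemma}\label{regroup}
Fix $f,f'\in\He$. If $\sum_D\langle\eps_D\star f,f'\rangle$ converges absolutely, then its sum is $\langle P_{\le r}\star f,f'\rangle$.
\end{lemma}

\begin{proof}
The function $g\mapsto\langle\lambda(g)f,f'\rangle$ is supported on finitely many cosets of $K$. So
$$
|\langle e_F\star f,f'\rangle|\ \ll\ [G_{F,r^+}:G_{F,r^+}\cap K]^{-1}\ \ll\ e^{-\eta\operatorname{dist}(o,F)} .
$$
For the second bound, choose $g$ with $g\cdot o$ at bounded distance from $F$. The index is then comparable to $|KgK/K|$.

Let $\Sigma$ be the fixed set of a compact open subgroup $B'$ of $B$. It is convex. If $\Sigma$ meets $F$, it contains all rays from a point of $F$ in dominant directions, and therefore contains $\overline{D(F)}$. So $\Sigma$ is a subcomplex, and $F\subset\Sigma$ if and only if $D(F)\subset\Sigma$.

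We claim that $\Sigma$ lies at bounded distance from $\Ap$. Choose $t\in B'\cap A$ on which no root is trivial. Write a point of $\Sigma$ as $bnx$, with $b\in A$, $n\in N$, and $x$ in a fixed compact subset of $\Ap$. Then $n^{-1}tnt^{-1}$ fixes $x$. Since $n\mapsto n^{-1}tnt^{-1}$ is a homeomorphism of $N$, the element $n$ lies in a fixed compact set. This proves the claim.

It follows that $\Sigma$ has polynomial growth, so $\sum_{F\subset\Sigma}(-1)^{\dim F}\langle e_F\star f,f'\rangle$ converges absolutely. Grouping its terms gives $\sum_{D\subset\Sigma}\langle\eps_D\star f,f'\rangle$. If $B'$ is small, exhausting $\Sigma$ by finite convex subcomplexes gives $\langle P_{\le r}\star f,f'\rangle$, by \eqref{bkv}. As $B'$ shrinks, $\Sigma$ exhausts $\Bd$.
\end{proof}

\section{Representations of $N$}\label{s-N}

\subsection{Decay of averaged matrix coefficients}
For a unitary representation $\tau$ of $N$ and an integer $J\ge1$, put
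\begin{equation}\label{level}
\tau[J]:=\{\,v\ \mid\ v\text{ is fixed by }N_{-J},\text{ and }\tau(e_{U_i\cap N_J})v=0\text{ for all }i\,\}.
\end{equation}
These closed subspaces increase with $J$. Since $U_i\cap N_J$ is normal in $N_J$, \eqref{core} gives
\begin{equation}\label{levelup}
\tau(u)\,\tau[J]\subset\tau[LJ]\qquad(u\in N_J).
\end{equation}

\begin{prop}\label{decay}
Fix an open subgroup $M'\subset M^c$. For all $\tau$, $J$, $g\in N$ and unit vectors $v,v'\in\tau[J]$,
$$
\Big|\int_{M'}\langle\tau(mgm^{-1})v,v'\rangle\,dm\Big|\ \ll\ e^{cJ}\,[g]^{-\eta}.
$$
\end{prop}

The difficulty is uniformity in the other coordinates of $g$. We get it by lifting all $g$ at once to a larger unipotent group and taking convolution powers there. Both devices, and the real analogue of the next lemma, come from work of Christ \cite{Ch} and Ricci--Stein \cite{RS} on singular integrals.

\begin{lemma}\label{holder}
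Let $Y$ be a compact $k$-analytic manifold with a smooth measure, and $\widetilde N$ the group of $k$-points of a unipotent group. Let $\Phi:Y\to\widetilde N$ be analytic, and submersive on a dense set. There is $\epsilon>0$ with the following property. For every compact open $Y'\subset Y$, the image $\mu$ of the measure on $Y'$ satisfies $\|\exp(X)\mu-\mu\|\le C_{Y'}|X|^\epsilon$ in total variation.
\end{lemma}

\begin{proof}
Identify $\widetilde N$ with $k^h$ by the logarithm. Cutting $Y$ into charts, we may assume that $Y=\fO^{h'}$ with Haar measure, that $\Phi-\Phi(0)$ is given by convergent power series over $\fO$, and that some $h\times h$ minor $\Theta$ of the Jacobian matrix is not identically zero. By Weierstrass preparation, the set $\{|\Theta|<\kappa\}$ has measure $O(\kappa^{2\epsilon})$ for some $\epsilon>0$.

For small $\kappa$, the rest of $Y'$ is a union of open balls of radius $\kappa$. On such a ball, freeze the variables that do not index a column of $\Theta$. By Hensel's lemma, $\Phi$ carries the Haar measure of the slice to a Haar measure on a coset of a lattice containing $\{|x|<\kappa^2\}$. So, up to mass $O(\kappa^{2\epsilon})$, the measure $\mu$ has a density that is constant on open balls of radius $\kappa^2$. Left translation by $\exp X$ preserves Haar measure and moves the points of a given compact set by $O(|X|)$. Take for $\kappa^2$ a suitable multiple of $|X|$.
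\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
\emph{Step 1.} Let $\mathcal R\subset\operatorname{End}(\fn)$ be the linear span of $\Ad(B)$. It is an algebra, and it contains $\operatorname{ad}(\operatorname{Lie}B)$ and the projections onto the root spaces. We claim that $\mathcal RX=\operatorname{Lie}U_i$ for every nonzero $X\in\fg_{\alpha_i}$. Indeed, $X$ lies in an $\mathfrak{sl}_2$-triple whose semisimple element is in $\operatorname{Lie}A$, so $[\operatorname{Lie}M,X]=\fg_{\alpha_i}$. The simple root spaces generate $\fn$, so $\fg_{\alpha_i}$ generates $\operatorname{Lie}U_i$ as an ideal. This proves the claim. By compactness of the projective space of $\fg_{\alpha_i}$, for $g\in N$ with $g_{(i)}\ne0$ and for $u\in U_i$ there is $\varrho\in\mathcal R$ with
\begin{equation}\label{lift}
\varrho(\log g)=\log u,\qquad|\varrho|\ll|\log u|\,/\,|g_{(i)}| .
\end{equation}

\emph{Step 2.} The polynomial maps $\fn\to\fn$ form a nilpotent Lie algebra under the pointwise bracket. Let $\tilde\fn$ be the subalgebra generated by $\mathcal R$. It is finite dimensional. Let $\widetilde N=\exp\tilde\fn$, and define a morphism $\gamma:B\to\widetilde N$ by $\gamma(b)=\exp(\Ad b)$. For $g\in N$, evaluation at $\log g$ gives a homomorphism $\mathrm{ev}_g:\widetilde N\to N$ with $\mathrm{ev}_g(\gamma(b))=bgb^{-1}$.

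By \cite[Proposition 2.2]{Bo}, over $\bar k$ the elements $\gamma(b)\gamma(b')^{-1}$ generate a closed subgroup, and for some $h$ this subgroup is the image of
$$
\Phi(b_1,\dots,b_{2h}):=\gamma(b_1)\gamma(b_2)^{-1}\cdots\gamma(b_{2h-1})\gamma(b_{2h})^{-1}.
$$
Since $\Ad(a^{-j})\to0$ on $\fn$, the subgroup contains every $\gamma(b)$. Its Lie algebra therefore contains $\mathcal R$, and it is all of $\widetilde N$. In characteristic zero it follows that $\Phi$ is submersive on a dense subset of $B^{2h}$. Apply Lemma \ref{holder} with $Y=(N_0M^c)^{2h}$ and $Y'=(N_0M')^{2h}$. The exponent $\epsilon$ does not depend on $M'$.

\emph{Step 3.} Let $\nu_g$ be the law of $bgb^{-1}$ for $b$ uniform in $N_0M'$, and put $S=\tau(\nu_g)\tau(\nu_g)^*$. Then $S^h=\tau(\mathrm{ev}_g\,\mu)$, with $\mu$ normalized to have mass one. Let $u\in U_i$ and $W=1-\tau(u)$. By \eqref{lift}, $u=\mathrm{ev}_g(\exp\varrho)$, so $\|WS^h\|\ll|\varrho|^\epsilon$. H\"older's inequality for the spectral measures of $S$ gives
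\begin{equation}\label{almostinv}
\|W\tau(\nu_g)\|^2=\|WSW^*\|\le4\,\|WS^h\|^{1/h}\ll\big(|\log u|\,/\,|g_{(i)}|\big)^{\epsilon/h}.
\end{equation}

Replace $\tau$ by $n\mapsto\tau(a^{-J}na^J)$ and $g$ by $a^Jga^{-J}$. This does not decrease $[g]$. Now $v$ and $v'$ are fixed by $N_0$ and killed by each $e_{U_i\cap N_{2J}}$. The integral in the proposition equals $\langle\tau(\nu_g)v,v'\rangle$. This in turn is the average of $\langle(1-\tau(u))\tau(\nu_g)v,v'\rangle$ over $u\in U_i\cap N_{2J}$. Apply \eqref{almostinv} with $|g_{(i)}|$ maximal, or the trivial bound if $[g]\le2$.
\end{proof}

\begin{cor}\label{Qdecay}
For $f\in\iota[J]\subset L^2(G)$ and $\bt\in\bZ^\ell$ we have $\|Q_\bt f\|_2\ll e^{cJ-\eta|\bt|}\|f\|_2$.
\end{cor}

\begin{proof}
Let $\|f\|_2=1$. We first show that $\|\Delta_i(t)f\|_2\ll e^{cJ-\eta|t|}$. For $t<-J$ the left side vanishes, and for $-J\le t\le0$ the bound is trivial. Let $t>0$. The group $X_i(t)$ is normalized by $M^c$, so Proposition \ref{decay} gives
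$$
\|\Delta_i(t)f\|_2^2\le\langle E_{X_i(t)}f,f\rangle\ll e^{cJ}\int[g]^{-\eta}\,de_{X_i(t)}(g)\ll e^{cJ-\eta t}.
$$
In the last step we used that $g_{(i)}$ is uniform in $\varpi^{-dt}$ times a fixed compact open subgroup of $\fg_{\alpha_i}$.

By \eqref{levelup}, $\Delta_i(t)$ maps $\iota[J]$ into $\iota[L(J+|t|)]$. All the $\Delta_i(t)$ are contractions, so for every $i$
$$
\|Q_\bt f\|_2\ll\exp\big(c(J+|t_1|+\dots+|t_{i-1}|)-\eta|t_i|\big).
$$
Take the geometric mean of these $\ell$ bounds with weights proportional to $\theta^i$. For small $\theta>0$, every $|t_i|$ gets a negative coefficient.
\end{proof}

\subsection{A damped intertwining integral}
Define $\xi$ on $G=K\bar B$ by
\begin{equation}\label{xi}
\xi(xy):=\delta(y)^{1/2}\qquad(x\in K,\ y\in\bar B).
\end{equation}
The standard intertwining integral $\int_N\xi^s\,dn$ converges for $s>1$ \cite[\S3]{Ca}. We need its behavior at $s=1$. Estimates of the following kind are known; see \cite[\S6.3]{SV} and \cite[\S6.5]{BP}. We include a short proof.

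\begin{lemma}\label{volume}
For every $\epsilon>0$ there is $\epsilon'>0$ such that
$\displaystyle\int_{N_j\setminus N_{j-1}}\xi(n)[n]^{-\epsilon}\,dn\ll e^{-\epsilon'j}$ for $j\ge1$.
\end{lemma}

\begin{proof}
Fix $s>1$, and let $\nu$ be the probability measure on $N$ proportional to $\xi^s\,dn$. Let $B$ act on $N$ by $um\cdot n=umnm^{-1}$. For $b=um$ we have $b^{-1}n=(b^{-1}\cdot n)m^{-1}$, so $\xi^s(b^{-1}n)\,dn$ is a multiple of $b_*\nu$. The function $\xi^s$ is an eigenfunction of left convolution by $1_{KaK}$, and $G=BK$. Hence
$$
\nu=\int b_*\nu\ d\mu(b)
$$
for a probability measure $\mu$ with support $B\cap KaK$.

Let $b_1,b_2,\dots$ be independent with law $\mu$, and write $b_1\cdots b_l=u_lm_l$. For every Borel set $E\subset N$, the sequence $Z_l=((u_lm_l)_*\nu)(E)$ is a bounded martingale with $Z_0=\nu(E)$. For a root $\alpha$, extend $|\alpha|$ from $A$ to a positive character of $M$. As $M/A$ is compact, $\Ad(m)$ multiplies norms on $\fg_\alpha$ by $|\alpha|(m)$, up to a bounded factor. Let $\sigma$ be the first $l$ such that $|\alpha_i|(m_l)>q^{dj}$ for some $i$. Then $u_l\in N_{j+j_1}$ for all $l\le\sigma$, where $j_1$ depends only on $G$. Take
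$$
E=\{\,n\notin N_{j+j_1}\ \mid\ [n]\le q^{dj/2}\,\}.
$$

Each $\log|\alpha_i|(m_l)$ is a random walk with bounded steps that are not almost surely zero. So almost surely it either tends to $-\infty$ or is unbounded above. On the event $\sigma=\infty$ we therefore have $m_lnm_l^{-1}\to1$ for all $n$, and $Z_l\to0$.

If $\sigma<\infty$, take the corresponding $i$. The condition $u_\sigma m_\sigma\cdot n\in E$ confines $n_{(i)}$ to a ball of radius $O(q^{-dj/2})$. The law of $n_{(i)}$ has bounded density, since $\nu$ is $N_0$-invariant. So $Z_\sigma\ll q^{-dj/2}$. By optional stopping, $\nu(E)\ll q^{-dj/2}$.

Finally $\xi\ge e^{-cj}$ on $N_j$. The integral in the lemma is therefore at most a constant, depending on $s$, times $e^{c(s-1)j}(q^{-dj/2}+q^{-\epsilon dj/2})$. Take $s$ close to $1$.
\end{proof}

\section{A key proposition on wavelets}\label{s-key}

Fix an integer $J_0\ge1$ and an open subgroup $M'\subset M^c$. Put
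\begin{equation}\label{W}
\cW:=\{\,\phi\in\He\ \mid\ \phi\in\lambda[J_0],\text{ and }\phi\text{ is fixed by }\lambda(M')\,\}.
\end{equation}
This is a right ideal of $\He$. By a \emph{weight} we mean a compactly supported measurable function $w$ with $|w|\le1$. For a weight $w$ on $\bZ^\ell\times H$ and for $\phi,\phi'\in L^2(G)$, define
\begin{equation}\label{T}
T_w(\phi,\phi')f:=\sum_{\bt}\int_Hw(\bt,s)\,\langle f,\lambda(a^\bt)s\phi'\rangle\ \lambda(a^\bt)s\phi\ ds .
\end{equation}
For an operator, $\|\cdot\|_p$ denotes its norm on $L^p(G)$.

\begin{prop}\label{key}
There is $p_G>2$, depending only on $G$, with the following property. If $\phi,\phi'\in\cW$ are bounded by $1$ and supported in $G[R]$, with $R\ge1$, then
$$
\|T_w(\phi,\phi')\|_p\ll e^{cR}\qquad(p_G'\le p\le p_G),
$$
uniformly in the weight $w$.
\end{prop}

We prepare for the proof by treating one scale. For $\varphi\in L^2(G)$, let $\beta(\varphi)\le\infty$ be the norm of
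\begin{equation}\label{S}
\cS_\varphi:L^2(H)\to L^2(G),\qquad\cS_\varphi\,\chi:=\int_H\chi(s)\,s\varphi\ ds .
\end{equation}
For $\phi\in\cW$ and $j>J_0$, put $\phi_j(ny):=1_{N_j\setminus N_{j-1}}(n)\,\phi(ny)$. For $j=J_0$ use $1_{N_{J_0}}(n)$ instead. These cutoffs are invariant on the left under $N_{J_0}M^c$. So $\phi_j$ lies in $\cW$ and has compact support in the big cell, and $\phi=\sum_j\phi_j$ in $L^2(G)$.

\begin{lemma}\label{onescale}
For $\phi$ as in Proposition \ref{key},
$$
\beta(\phi_j)\ll e^{cR-\eta j}\qquad\text{and}\qquad\beta(Q_\bu\phi_j)\ll e^{cR-\eta(j+|\bu|)} .
$$
\end{lemma}

\begin{proof}
Write $L^2(H)=L^2(N)\otimes L^2(\bar B,dy)$ and $L^2(G)=L^2(N)\otimes L^2(\bar B,\delta^{-1}dy)$. Let $\rho$ be the right regular representation of $N$. Then
$$
\cS_{\phi_j}=\int_N\rho(n^{-1})\otimes v(n)\,dn,\qquad\text{where}\quad(v(n)\chi)(y)=\int_{\bar B}\phi_j(nx)\,\chi(y^{-1}x)\,dx .
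$$
The function $y\mapsto\chi(y^{-1}x)$ has norm $\delta(x)^{-1/2}\|\chi\|$ in $L^2(\bar B,\delta^{-1}dy)$. Writing $n\in K\bar B$ and translating $x$, we get
\begin{equation}\label{trivial}
\|v(n)\|\le\int_{\bar B}|\phi(nx)|\,\delta(x)^{-1/2}dx\ll e^{cR}\,\xi(n).
\end{equation}

We improve on this by averaging over $M'$, much as Stevens \cite{St} averages Kloosterman sums over a torus. Let $\Pi$ be the orthogonal projection of $L^2(N)$ onto $\rho[J_0]$. Since $(\cS^*_{\phi_j}f)(s)=\langle f,s\phi_j\rangle$ and $\phi_j\in\lambda[J_0]$, we have $\cS_{\phi_j}=\cS_{\phi_j}(\Pi\otimes1)$. For $m\in M'$ we have $v(mnm^{-1})=\sigma(m)v(n)$, where $\sigma(m)$ is the unitary operator of left translation on $\bar B$. Therefore
$$
\cS_{\phi_j}=\int_N\Gamma_n\,(1\otimes v(n))\,dn,\qquad\Gamma_n:=\int_{M'}\rho(mn^{-1}m^{-1})\Pi\otimes\sigma(m)\,dm .
$$
Put $g_x=nxn^{-1}x^{-1}$ for $x\in M'$. Then
$$
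\Gamma_n^*\Gamma_n=\int_{M'}\Big(\int_{M'}\Pi\,\rho(mg_xm^{-1})\,\Pi\,dm\Big)\otimes\sigma(x)\,dx ,
$$
and Proposition \ref{decay} gives $\|\Gamma_n\|^2\ll\int_{M'}[g_x]^{-\eta}dx$.

Now $(g_x)_{(i)}=(1-\Ad x)n_{(i)}$. For nonzero $X\in\fg_{\alpha_i}$, the set of $x\in M'$ with $|(1-\Ad x)X|\le\kappa|X|$ has measure $O(\kappa)$. Indeed, on a curve $x\,\omega_i(t)$, with $t$ near $1$, this condition confines $t^d$ to a ball of radius $O(\kappa)$. Hence $\|\Gamma_n\|\ll[n]^{-\eta}$. Together with \eqref{trivial} and Lemma \ref{volume}, this proves the first bound.

For $u\in N$ we have $(\iota(u)\phi_j)(ny)=\phi_j(nun^{-1}\cdot ny)$, and $\phi_j$ is supported where $n\in N_j$. So \eqref{core} and the normality of $U_i\cap N_j$ in $N_j$ give $\phi_j\in\iota[Lj]$. As $\iota(N)$ commutes with $H$, the range of $\cS_{\phi_j}$ lies in $\iota[Lj]$, and $\cS_{Q_\bu\phi_j}=Q_\bu\cS_{\phi_j}$. By Corollary \ref{Qdecay},
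$$
\beta(Q_\bu\phi_j)\ll\min\big(1,e^{cj-\eta|\bu|}\big)\,\beta(\phi_j).
$$
Bound the minimum by a small power of its second entry. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{mart}(i), $\phi=\sum_j\sum_\bu Q_\bu^*Q_\bu\phi_j$ in $L^2(G)$, and likewise for $\phi'$. For $f,f'\in\He$, the number $\langle T_w(\phi,\phi')f,f'\rangle$ is continuous in $\phi,\phi'\in L^2(G)$. So it suffices to sum the norms of the operators
$$
T:=T_w(Q_\bu^*\psi,\,Q_{\bu'}^*\psi'),\qquad\psi:=Q_\bu\phi_j,\quad\psi':=Q_{\bu'}\phi'_{j'} .
$$
Put $h=j+|\bu|+j'+|\bu'|$. Let $w_\bt$ be multiplication by $w(\bt,\cdot)$ on $L^2(H)$. The commutation rules after \eqref{Q} give
\begin{equation}\label{sandwich}
T=\sum_\bt Q^*_{\bu+\bt}\,R_\bt\,Q_{\bu'+\bt},\qquad R_\bt:=\lambda(a^\bt)\,\cS_\psi\,w_\bt\,\cS^*_{\psi'}\,\lambda(a^{-\bt}).
\end{equation}

\emph{The bound on $L^2$.} By Cauchy--Schwarz, Lemma \ref{mart}(i) and Lemma \ref{onescale},
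\begin{equation}\label{two}
\|T\|_2\le\sup_\bt\|R_\bt\|_2\le\beta(\psi)\beta(\psi')\ll e^{cR-\eta h}.
\end{equation}

\emph{The bound on $L^4$.} The functions $\psi$ and $\psi'$ are bounded by $2^\ell$. They are supported in $N_hZ$, where $Z=\bar B\cap G[c(R+h)]$. Choose an integer $J$ with $h\le J\le c(R+h)$ and $ZZ^{-1}\subset(M\cap G[J])\bar N_J$.

Suppose that $s=(n_1,y_1)$ and $(s\psi)(ny)\ne0$. Then $n_1\in nN_h$ and $y_1\in y^{-1}Z$. These $s$ form a set of measure $\ll e^{c(R+h)}$, and for each of them $s\psi'$ is supported in $nN_hZZ^{-1}y$. This bounds $|R_{\mathbf 0}f|(ny)$ by a multiple of the integral of $|f|$ over that set. Conjugating by $\lambda(a^\bt)$, we obtain for all $\bt$
$$
|R_\bt f|\ll e^{c(R+h)}\,E_{a^\bt N_Ja^{-\bt}}\ E_{a^\bt\bar N_Ja^{-\bt}}\ \mathcal M|f|,\qquad\mathcal M:=\int_{M\cap G[J]}\iota(m)\,dm .
$$
The operator $\mathcal M$ does not depend on $\bt$, because $A$ is central in $M$. It is positive, and $\|\mathcal M\|_4\ll e^{cJ}$. So Lemma \ref{mart}(ii) gives $\|(R_\bt f_\bt)\|_4\ll e^{c(R+h)}\|(f_\bt)\|_4$. By \eqref{sandwich} and Lemma \ref{mart}(i),
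\begin{equation}\label{four}
|\langle Tf,f'\rangle|\le\|(R_\bt Q_{\bu'+\bt}f)\|_4\ \|(Q_{\bu+\bt}f')\|_{4/3}\ll e^{c(R+h)}\|f\|_4\|f'\|_{4/3}.
\end{equation}

Interpolate between \eqref{two} and \eqref{four}. There is $p_G>2$, determined by $c$ and $\eta$ alone, such that $\|T\|_p\ll e^{cR-\eta h}$ for $2\le p\le p_G$. The number of indices $(j,\bu,j',\bu')$ with a given $h$ is polynomial in $h$, so these bounds can be summed. The adjoint of $T_w(\phi,\phi')$ is $T_{\bar w}(\phi',\phi)$, which gives the range $p_G'\le p\le2$.
\end{proof}

\section{Unconditional convergence of Euler--Poincar\'e sums}\label{s-main}

\subsection{Sums of conjugates}
For $\zeta\in\He$ and a weight $w$ on $\bZ^\ell\times N$, put
\begin{equation}\label{cT}
\cT_w(\zeta):=\sum_\bt\int_Nw(\bt,n)\ \lambda(a^\bt n)\,\lambda(\zeta)\,\lambda(a^\bt n)^{-1}\,dn .
\end{equation}
The group of all $a^\bt n$ has finitely many orbits on the set of chambers. The stabilizer of a chamber $D$ is a compact open subgroup $N_D$ of $N$. Let $(w_{D'})$ be a finitely supported family on the orbit of $D$, and put $w(\bt,n)=w_{a^\bt nD}$. By equivariance,
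\begin{equation}\label{orbit}
\sum_{D'}w_{D'}\,\lambda(z\star\eps_{D'})=\meas(N_D)^{-1}\,\cT_w(z\star\eps_D)\qquad(z\in\mathfrak Z(G)).
\end{equation}

\begin{lemma}\label{conj}
Fix $r$ and a chamber $D$, and let $\eps=\pm\eps_D$ be the idempotent of Lemma \ref{cancel}. If $\zeta\in\eps\star\He\star\eps$ is supported in $G[R]$, with $R\ge1$, then uniformly in $w$
$$
\|\cT_w(\zeta)\|_p\ll e^{cR}\,\|\lambda(\zeta)\|_2\quad(p_G'\le p\le p_G),\qquad\|\cT_w(\zeta)\|_2\ll\|\lambda(\zeta)\|_2 .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{cancel} we can choose $J_0$ and $M'$ so that $\eps\in\cW$. Let $C=G_{D,r^+}$. The projection $\lambda(\eps)$ preserves each space $L^2(Cg)$ and has finite rank there. Let $g$ run over representatives of the finite set $C\backslash G/\bar B$, and take an orthonormal basis of each $\eps\star L^2(Cg)$. The element $(1,y)\in H$ carries it to an orthonormal basis of $\eps\star L^2(Cgy^{-1})$. The $y$ that give one coset $Cgy^{-1}$ form a left coset of $\bar B\cap g^{-1}Cg$. After rescaling the bases, we obtain finitely many $\phi\in\eps\star\He\subset\cW$ with
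$$
\lambda(\eps)f=\sum_\phi\int_{\bar B}\langle f,(1,y)\phi\rangle\,(1,y)\phi\ dy\qquad(f\in\He).
$$
Apply $\lambda(\zeta)$ and insert the result in \eqref{cT}. For given $f$ and $w$, only a compact set of $y$ contributes. So $\cT_w(\zeta)f=\sum_\phi T_{\tilde w}(\zeta\star\phi,\phi)f$ for some weight $\tilde w$. The function $\zeta\star\phi=\eps\star\zeta\star\phi$ lies in $\cW$ and is bounded by $\|\eps\|_2\,\|\lambda(\zeta)\|_2\,\|\phi\|_2$. Proposition \ref{key} gives the first bound.

Since $\zeta=\eps\star\zeta\star\eps$, Cauchy--Schwarz gives
$$
|\langle\cT_w(\zeta)f,f'\rangle|\le\|\lambda(\zeta)\|_2\,\langle\cT_{|w|}(\eps)f,f\rangle^{1/2}\,\langle\cT_{|w|}(\eps)f',f'\rangle^{1/2}.
$$
The second bound now follows from the first, applied to $\eps$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $G$ be the group of points of a connected reductive group over a non-archimedean local field of characteristic zero. There is $p_G>2$, depending only on $G$, such that the following hold for all $p_G'\le p\le p_G$, all rational $r\ge0$ and all $z\in\mathfrak Z(G)$.
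\begin{itemize}
\item[(i)] The finite sums $\sum_Dw_D\,\lambda(z\star\eps_D)$ with $|w_D|\le1$ are uniformly bounded on $L^p(G)$.
\item[(ii)] Convolution with $z\star P_{\le r}$ extends from $\He$ to a bounded operator on $L^p(G)$. For every $f\in L^p(G)$ the identity \eqref{series} holds, with unconditional convergence in $L^p(G)$.
\item[(iii)] The equivalence \eqref{square} holds for all $f\in L^p(G)$, with constants depending only on $G$, on $r$ and on the subdivision.
\end{itemize}
\end{thm}

\begin{proof}
Assertion (i) follows from \eqref{orbit} and Lemma \ref{conj}, since $z\star\eps_D\in\eps\star\He\star\eps$.

By (i), the series in \eqref{series} is weakly unconditionally Cauchy. The space $L^p(G)$ is reflexive, so the series converges unconditionally, and its sum is a bounded operator applied to $f$. For $f\in\He$, Lemma \ref{regroup}, applied to $z\star f$, shows that the sum is $z\star P_{\le r}\star f$. This proves (ii).

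For (iii), apply (i) with $z=1$ and random signs to the function $P_{\le r}\star f$. Since $\eps_D\star P_{\le r}=\eps_D$, Khintchine's inequality gives $\|(\eps_D\star f)\|_p\ll\|P_{\le r}\star f\|_p$. Conversely, for $f'\in L^{p'}(G)$, assertion (ii) and Lemma \ref{cancel} give
$$
|\langle P_{\le r}\star f,f'\rangle|\le\sum_D|\langle\eps_D\star f,\eps_D\star f'\rangle|\le\|(\eps_D\star f)\|_p\,\|(\eps_D\star f')\|_{p'}\ll\|(\eps_D\star f)\|_p\,\|f'\|_{p'} .\qedhere
$$
\end{proof}

\begin{cor}
Let $p_G'\le p\le p_G$, and let $L^p(G)_\fs$ be the closure of $P_\fs\star\He$. For every finite set $S$ of Bernstein components there is a topological direct sum of $G\times G$-modules
$$
L^p(G)=\bigoplus_{\fs\in S}L^p(G)_\fs\ \oplus\ \overline{\sum_{\fs\notin S}L^p(G)_\fs}\ .
$$
Every element of $\mathfrak Z(G)$ acts boundedly on each $L^p(G)_\fs$.
\end{cor}

\begin{proof}
For large $r$ we have $z\star P_\fs=z\star P_\fs\star P_{\le r}$. Also $\He=\bigoplus_\fs P_\fs\star\He$ is dense in $L^p(G)$.
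\end{proof}

\section{Tempered components}\label{s-temp}

Harish-Chandra's Plancherel theorem \cite{Wa} splits $L^2(G)$ into orthogonal $G\times G$-modules. They are indexed by pairs consisting of a Levi subgroup and a discrete series of it, up to conjugacy and unitary unramified twist. Let $\Pi$ be the projection onto one summand. We use two standard facts. First, $\Pi=\Pi\,\lambda(P_{\le r})$ for large $r$. Second, for $h\in\He$ the operator $\Pi\lambda(h)$ lies in the reduced $C^*$-algebra of $G$, the norm closure of $\lambda(\He)$ \cite{Pl,Wa}. In general $\Pi$ is not in the Bernstein center.

\begin{thm}\label{tempered}
The projection $\Pi$ is bounded on $L^p(G)$ for all $p$ in an open interval around $2$, which may depend on $\Pi$. In particular, if $G$ is semisimple, the projection onto the matrix coefficients of any one discrete series is bounded on $L^p(G)$ for $p$ near $2$.
\end{thm}

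\begin{proof}
By Theorem \ref{main}, $\Pi=\sum_D\Pi\lambda(\eps_D)$ strongly on $L^2(G)$. It suffices to bound the finite partial sums over one orbit of chambers uniformly on $L^p(G)$.

Let $\eps=\pm\eps_D$ be as in Lemma \ref{conj}. Choose a self-adjoint $h\in\eps\star\He\star\eps$ with $\|\lambda(h)-\Pi\lambda(\eps)\|_2\le\frac14$. The projection $\Pi\lambda(\eps)$ commutes with $\lambda(h)$. So the spectrum of $\lambda(h)$ lies in $[-\frac14,\frac14]\cup[\frac34,\frac54]$, and $\Pi\lambda(\eps)$ is the spectral projection of $\lambda(h)$ for the second interval.

By the Bernstein--Walsh approximation theorem there are $\theta<1$ and polynomials $f_n$ of degree at most $n$, with $f_n(0)=0$, that are within $O(\theta^n)$ of $0$ on the first interval and of $1$ on the second. Put $\zeta_n=f_n(h)-f_{n-1}(h)\in\eps\star\He\star\eps$. Then
$$
\Pi\lambda(\eps)=\sum_{n\ge1}\lambda(\zeta_n),\qquad\|\lambda(\zeta_n)\|_2\ll\theta^n,\qquad\operatorname{supp}\zeta_n\subset G[Rn],
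$$
where $R$ depends on $h$. Lemma \ref{conj} gives $\|\cT_w(\zeta_n)\|_2\ll\theta^n$, and $\|\cT_w(\zeta_n)\|_p\ll e^{cRn}$ for $p=p_G$ and $p=p_G'$. By interpolation, $\sum_n\|\cT_w(\zeta_n)\|_p$ is bounded uniformly in $w$ when $p$ is close enough to $2$. Since $\Pi$ commutes with $\lambda(G)$, the partial sums in question equal $\pm\meas(N_D)^{-1}\sum_n\cT_w(\zeta_n)$, as in \eqref{orbit}.
\end{proof}

\section{General linear groups}\label{s-gl}

In this section $n\ge2$, and $\psi$ is a character of $k$ with conductor $\fO$.

\subsection{The Lie algebra and large depth}
Let $\fg=M_n(k)$, identified with its dual by $\psi(\operatorname{tr}XY)$. The vertices $x$ of the building of $\GL_n(k)$ correspond to the maximal orders $\mathfrak A_x\subset\fg$, which are self-dual lattices. Their union $\fg_0$ is the open and closed set of matrices with integral characteristic polynomial. Let $T$ be the Fourier multiplier by $1_{\fg_0}$. Up to scaling, $T$ is the Lie algebra analogue of $P_{\le r}$ for integral $r$ \cite[\S1]{BKV}.

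\begin{thm}\label{fefferman}
Let $1<p<\infty$ and $p\ne2$. Then $T$ is unbounded on $L^p(\fg)$. For $G=\GL_n(k)$, the norm of $P_{\le r}$ on $L^p(G)$ tends to infinity as the integer $r$ tends to infinity.
\end{thm}

The proof adapts the argument of \cite{Fe,KT}. Besicovitch sets over local fields were constructed in \cite{DH,Fr}; we use a finite variant.

\begin{proof}
We first show that $\|T\|_p\le\liminf_r\|P_{\le r}\|_p$. Let $f\in C_c^\infty(\fg)$, and put $\Lambda=\varpi^{-s}M_n(\fO)$. For large $s$, the function $f$ is a finite combination of functions $\chi_Y(X)=\psi(\operatorname{tr}XY)1_\Lambda(X)$ of two kinds. Either $Y\in\mathfrak A_x\subset\Lambda$ for some $x$, or $Y+\Lambda^\perp$ misses $\fg_0$. The operator $T$ fixes the first kind and kills the second.

Transport functions to $G$ by $X\mapsto1+\varpi^{r+1}X$. For large $r$, each $\chi_Y$ becomes a character of the group $1+\varpi^{r+1}\Lambda$, extended by zero. We have $G_{x,r^+}=1+\varpi^{r+1}\mathfrak A_x$. A function of the first kind is fixed by some $G_{x,r^+}$, hence by $P_{\le r}$. One of the second kind is nontrivial on $\mathfrak A_x\cap\Lambda$ for every $x$. It is therefore killed by every $e_F$, hence by $P_{\le r}$. So $P_{\le r}$ agrees with $T$ on $f$, which proves the inequality.

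Suppose now that $T$ is bounded. By duality we may assume $p<2$. The multiplier $1_{\fg_0}$ is locally constant, so its restriction to an affine plane is again an $L^p$ multiplier. To see this, apply $T$ to a modulation of the product of a test function on $k^2$ with the characteristic function of a large lattice in the other variables. On the plane of matrices $\left(\begin{smallmatrix}x&y\\1&-x\end{smallmatrix}\right)\oplus0$, the multiplier is $1_\fO(x^2+y)$. At the point $(b/2+x,\,-b^2/4+y)$, with $x\in\fO$, its value is $1_\fO(bx+y)$. This is the multiplier of
$$
A_bf(u,t)=\int_\fO f(u+b\tau,t+\tau)\,d\tau .
$$
A bounded operator on $L^p$ is also bounded on $\ell^2$-valued functions. Modulating each entry separately, we get
\begin{equation}\label{meyer}
\|(A_bf_b)\|_p\ll\|(f_b)\|_p
\end{equation}
for all finite families of test functions $f_b$ that are $\fO$-invariant in $u$. After rescaling $u$, this holds on the probability space $(\fO/\varpi^l)\times\fO$, with slopes $b\in\fO$, uniformly in $l$.

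Let $l=hq^h$. Choose $\tau_0,\dots,\tau_{l-1}\in\varpi\fO$, constant on consecutive blocks of length $h$ and meeting every class in $\varpi\fO/\varpi^{h+1}\fO$. Let $b=\sum_{i<l}b_i\varpi^i$, with digits $b_i$ in a set of representatives of $\fO/\varpi$. Consider the line of slope $b$ given by
$$
u=u_b(t):=\sum_{i<l}b_i\varpi^i(t-\tau_i).
$$
Let $f_b$ be the characteristic function of the part of this line where $t\in\varpi\fO$. Then $A_bf_b=q^{-1}$ on the whole line. For a unit $t$, the map $b\mapsto u_b(t)$ is a bijection onto $\fO/\varpi^l$. So the left side of \eqref{meyer} is at least $q^{-1}(1-q^{-1})^{1/p}$.

For $t\in\varpi\fO$, there is a block $i_0\le i<i_0+h$ on which $t\equiv\tau_i$ modulo $\varpi^h$. Then $u_b(t)$ modulo $\varpi^{i_0+h}$ depends only on the first $i_0$ digits of $b$. So $\sum_bf_b^2$ is supported on a set of measure at most $q^{-h}$. Its integral is at most $1$. By H\"older's inequality, $\|(f_b)\|_p\le q^{-h(1/p-1/2)}$. For large $h$ this contradicts \eqref{meyer}.
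\end{proof}

By the Banach--Steinhaus theorem, for $p\neq2$ in the range of Theorem \ref{main} there is $f\in L^p(\GL_n(k))$ such that $P_{\le r}\star f$ diverges as $r\to\infty$.

\subsection{Large rank}

\begin{thm}\label{shrink}
Let $z$ be the Bernstein projector of an irreducible supercuspidal representation of $G=\PGL_n(k)$. Then $z$ is unbounded on $L^p(G)$ for
$$
2+\frac{6(n+1)}{n(2n-1)}<p<\infty .
$$
\end{thm}

\begin{proof}
Let $B$ be upper triangular, and let $w_0$ be the long Weyl element. We use the subgroups introduced by Howe and Rodier \cite{Ro}. For $m\ge1$, let $C_m$ be the image in $G$ of the group of matrices $1+X$ with $\operatorname{val}X_{ij}\ge m+2m(i-j)$. It is conjugate to a principal congruence subgroup, and $\theta(1+X)=\psi(\sum X_{i,i+1})$ is a character of it. The same formula defines a character $\theta$ of $N$. The group $C_m$ is the product, in either order, of $C_m\cap N$ and $C_m\cap\bar B$. As $m$ grows the first factor exhausts $N$, while the second shrinks to $1$ and lies in $\ker\theta$. We have
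\begin{equation}\label{volumes}
V:=\meas_N(C_m\cap N)\asymp q^{mn(n-1)(2n-1)/6},\qquad\meas_G(C_m)\asymp q^{-m(n^2-1)} .
\end{equation}
For $f\in\He$ put
$$
f^{[m]}(g):=V^{-2}\iint_{(C_m\cap N)^2}f(ugu')\,\overline{\theta(uu')}\,du\,du',\qquad\cJ(f):=\int_Nf\,\bar\theta\,du .
$$
The map $f\mapsto f^{[m]}$ commutes with $z$. For large $m$, averaging over $C_m\times C_m$ gives the same function. Hence $|f^{[m]}|=V^{-1}|\cJ(f)|$ on $C_m$.

We claim that $\cJ(z\star f_0)\ne0$ for some $f_0\in C_c^\infty(Bw_0B)$. Granting this, $f_0^{[m]}$ is $O(V^{-2})$ and is supported on a set of measure $O(V^2)$. Thus
$$
\|z\|_p\ \ge\ \frac{\|(z\star f_0)^{[m]}\|_p}{\|f_0^{[m]}\|_p}\ \gg\ V^{1-2/p}\,\meas(C_m)^{1/p}.
$$
By \eqref{volumes}, the right side tends to infinity in the stated range of $p$.

It remains to prove the claim. The space $z\star\He$ is spanned by the matrix coefficients of one supercuspidal representation. By the existence and uniqueness of Whittaker models \cite{GK}, its $\theta$-twisted coinvariants under $N\times N$ have dimension one. The functional $\cJ$ is nonzero on $z\star\He$. Indeed, $z\star\He$ is a direct summand of $\He$, and the right translates of $\cJ$ separate the twisted coinvariants of $\He$ under left translation by $N$. It follows that if $f\in z\star\He$ and $\cJ(f)=0$, then $f^{[m]}=0$ for large $m$.

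By polarization there is a diagonal matrix coefficient $\phi\in z\star\He$ with $\cJ(\phi)\ne0$. Then $\phi^{[m]}$ is again a diagonal coefficient, and Schur orthogonality gives
\begin{equation}\label{schur}
\|\phi^{[m]}\|_2\asymp\phi^{[m]}(1)\asymp V^{-1}.
\end{equation}
The function $\varphi(g)=\phi(gw_0)$ is a compactly supported cusp form, so it lies in $\cW$ for suitable $J_0$ and $M'$. Put $f_j(g)=\varphi_j(gw_0^{-1})$, a function in $C_c^\infty(Bw_0B)$. All the $\varphi_j$ are invariant on the right under one compact open subgroup $A'$ of $A$. So $f_j^{[m]}(\,\cdot\,w_0)=\cS_{\varphi_j}\chi$, where $\chi$ has absolute value $\asymp V^{-2}$ on
$$
(C_m\cap N)\times w_0(C_m\cap N)w_0^{-1}A'
$$
and vanishes elsewhere. Thus $\|\chi\|_2\asymp V^{-1}$, and Lemma \ref{onescale} gives $\|f_j^{[m]}\|_2\ll e^{-\eta j}V^{-1}$, uniformly in $m$.

Let $f_0=\sum_{J_0\le j\le j_0}f_j$. If $\cJ(z\star f_0)=0$, then $\phi^{[m]}=z\star(\phi-f_0)^{[m]}$ for large $m$. Since $z$ is an orthogonal projection on $L^2(G)$, this gives $\|\phi^{[m]}\|_2\ll e^{-\eta j_0}V^{-1}$. For large $j_0$ that contradicts \eqref{schur}, and the claim follows.
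\end{proof}

\section{Index of notation}

\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$e_F$, $P_{\le r}$ & \eqref{ep} & $\tau[J]$ & \eqref{level}\\
$D(F)$, $\eps_D$ & \eqref{block} & $\xi$ & \eqref{xi}\\
$n_{(i)}$, $[n]$ & \eqref{bracket} & $\cW$ & \eqref{W}\\
$H$ & \eqref{Haction} & $T_w(\phi,\phi')$ & \eqref{T}\\
$\iota$, $E_X$ & \eqref{iota} & $\cS_\varphi$, $\beta(\varphi)$, $\phi_j$ & \eqref{S}\\
$\Delta_i(t)$, $Q_\bt$ & \eqref{Q} & $\cT_w(\zeta)$ & \eqref{cT}
\end{tabular}
\end{center}

\end{document}
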